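\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\NN{\mathbb{N}}
\def\cS{\mathcal{S}}\def\cN{\mathcal{N}}

\begin{document}

\begin{center}
{\LARGE\bf Realizability of pair correlations\\[4pt] without stability: a sharp constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a density $\rho_1$ and a symmetric function $G\ge0$ are the density and pair correlation function of a point process whenever $\sup_x\int|G(x,y)-1|\,\rho_1(dy)\le1/2$, and that $1/2$ is the largest constant for which this is true. No stability or boundedness of $G$ is assumed. In particular, every even $g\ge0$ on $\RR^d$ is realizable up to the density $(2\int|g-1|)^{-1}$. Earlier general results required stability, and had at best $1/e$ in place of $1/2$. By the same method we show that in high dimension the hard core step function is realizable, exactly, up to a fraction $1-0.98^d$ of the density at which its structure factor vanishes. We also give an explicit construction for $g\le1$ which improves the known bound for the step function in the plane.
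\end{abstract}

\section{Introduction}\label{intro}

Let $X$ be a locally compact separable metric space. A {\sl point process} in $X$ is a random locally finite sum $\eta=\sum_i\delta_{x_i}$, and it is {\sl simple} if the $x_i$ are distinct. Writing $\langle\cdot\rangle$ for expectation, its first two correlation measures are
\begin{equation}
\rho_1=\langle\eta\rangle,\qquad
\rho_2=\Bigl\langle\sum_{i\ne j}\delta_{x_i}\otimes\delta_{x_j}\Bigr\rangle .
\end{equation}
Given a locally finite measure $\rho_1$ and a symmetric measurable $G\ge0$ on $X\times X$, we call $(\rho_1,G)$ {\sl realizable} if some simple point process has correlations $\rho_1$ and $\rho_2=G\,\rho_1\otimes\rho_1$. Simplicity forces $G(x,x)=0$ at each atom $x$ of $\rho_1$, and we assume this throughout. Then $\rho_2$ does not charge the diagonal, so any process with these correlations is simple.

In the translation invariant case $X$ is $\RR^d$ or $\ZZ^d$, $\rho_1$ is $\rho$ times Lebesgue or counting measure, and $G(x,y)=g(x-y)$; on the lattice $g(0)=0$. We write
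\begin{equation}
C(g)=\int_X|g(x)-1|\,dx .
\end{equation}
Independent thinning lowers $\rho$ without changing $g$, so the densities at which $g$ is realizable form an interval.

Ambartzumian and Sukiasian \cite{AS} proved realizability for $g\le1$ and $\rho C(g)\le1/e$. Kuna, Lebowitz and Speer \cite[Theorem 3.1]{KLS} allowed $g$ to exceed $1$. They assumed {\sl local stability}: for some $b\ge1$, $\prod_{i=1}^ng(x_0-x_i)\le b$ whenever $\prod_{i<j}g(x_i-x_j)>0$. Their range of densities is
\begin{equation}\label{old}
\rho\,C(g)\le(eb)^{-1},
\end{equation}
and they stated a version without translation invariance \cite[Theorem 3.4]{KLS}. Frommer \cite{F} weakened the hypothesis to {\sl stability}, $\prod_{1\le i<j\le n}g(x_i-x_j)\le e^{Bn}$, with the range $\rho C(g)<e^{-2B-1}$. All three papers construct the Kirkwood closure, the process whose $n$th correlation function is $\rho^n\prod_{i<j}g(x_i-x_j)$. (For its relation to the Lov\'asz local lemma see \cite{HT}.) Stability and the factor $1/e$ come from the expansions used to control this particular process.

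We make no ansatz for the higher correlations. Our main result, Theorem~\ref{general}, replaces (\ref{old}) by $\rho C(g)\le1/2$, with no other hypothesis on $g$. It holds without translation invariance, and in that form the constant is optimal.

A standard test case is the {\sl step function}, $g(x)=0$ for $|x|\le1$ and $g(x)=1$ for $|x|>1$, on $\RR^d$. Let $c_d$ be the supremum of $\rho C(g)$ over its realizable densities. The structure factor at zero wave number is $1-\rho C(g)$, so $c_d\le1$, and \cite{AS} gives $c_d\ge1/e$. Better lower bounds are known in low dimension: $c_1\ge0.79$ \cite{CKLS}, and $c_2\ge0.5107$ by the method of \cite{FPS}; see \cite[Appendix A]{KLS}. A conjecture of Torquato and Stillinger \cite{TS1} predicts that $c_d=1$ for large $d$; see \cite{WST} for numerical work and \cite{VGT} for a recent discussion. The ghost random sequential addition process \cite{TS2} reaches this density, and its pair correlation $\tilde g$ tends pointwise to $g$ as $d\to\infty$. It does not realize $g$, however, and in fact $\rho\int|\tilde g-g|\to1/2$. We prove that $c_d\to1$ exponentially fast.

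The paper is arranged as follows. Section~\ref{criterion} reduces realizability to a statement about local minima in a finite dimensional problem. Section~\ref{small} contains the main theorem, and section~\ref{step} the result on the step function. Section~\ref{thin} gives an explicit construction for $g\le1$, and section~\ref{conclude} lists what remains open. The central estimate and a limiting argument are proved in the appendices.

\section{A criterion for realizability}\label{criterion}

Convex duality, with a higher moment bound to ensure compactness, is an established approach to realizability \cite{KLS2,LM}. We apply it to a whole family of candidate correlations at once. The idea is to decompose each candidate into a few definite particles and another member of the family, in the spirit of the pinning schemes of \cite{CE}.

Let $V$ be a finite set. A {\sl configuration} is a vector $\xi\in\NN^V$, so multiple occupation is allowed, and $|\xi|=\sum_i\xi_i$. A {\sl pair} $\omega=(\mu,\varrho)$ consists of a vector and a symmetric matrix indexed by $V$. It is {\sl realized} by a random configuration $\eta$ if $\mu_i=\langle\eta_i\rangle$ and $\varrho_{ij}=\langle\eta_i\eta_j-\delta_{ij}\eta_i\rangle$. Define
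\begin{equation}
\xi*\omega=\bigl(\xi_i+\mu_i,\ \ \xi_i\xi_j-\delta_{ij}\xi_i+\xi_i\mu_j+\mu_i\xi_j+\varrho_{ij}\bigr).
\end{equation}
If $\eta$ realizes $\omega$ then $\xi+\eta$ realizes $\xi*\omega$. For all pairs, the map $\omega\mapsto\xi*\omega$ is affine and $\xi*(\sigma*\omega)=(\xi+\sigma)*\omega$. We identify $x\in V$ with the configuration consisting of one particle at $x$.

Fix a partition of $V$ into blocks $V_k$ and a vector $\mu^0\ge0$ with $\mu^0(V_k)\le1$. Let $\cS$ be a compact set of pairs such that $0\le\mu\le\mu^0$, and $\varrho=0$ whenever $\mu=0$. We call $\omega\in\cS$ {\sl locked} if there is an affine function $F$ on pairs with
\begin{equation}\label{locked}
F(\omega')\ge F(\omega),\qquad F(\sigma*\omega')>F(\omega)
\qquad\text{for all }\omega'\in\cS,\ 1\le|\sigma|\le3 .
\end{equation}

\begin{lemma}\label{crit}
If no $\omega\in\cS$ with $\mu\ne0$ is locked, then every element of $\cS$ is realized by some $\eta$ with
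\begin{equation}\label{mom}
\langle e^{\eta(V_k)/6}\rangle\le2\quad\text{for all }k .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi_k(\xi,\mu)=e^{\xi(V_k)/6}(1+\mu(V_k))$. Let $\mathcal C$ be the set of $(\omega,(t_k))$ such that $\omega$ is realized by an $\eta$ with $\langle\Phi_k(\eta,0)\rangle\le t_k$ for all $k$. This set is convex, and it is closed by uniform integrability and Fatou's lemma. It suffices to show that $(\omega^1,(\Phi_k(0,\mu^1)))\in\mathcal C$ for each $\omega^1=(\mu^1,\varrho^1)\in\cS$.

If this fails, separation gives a linear function $\ell$ and numbers $\lambda_k\ge0$ such that
\[
J(\xi,\omega)=\ell(\xi*\omega)+\sum_k\lambda_k\Phi_k(\xi,\mu)
\]
satisfies $J(0,\omega^1)<\inf_\xi J(\xi,0)$. The inequality survives a small increase of the $\lambda_k$, so we may take them all positive. Then $J$ attains its minimum over $\NN^V\times\cS$ at some $(\xi,\omega)$, and necessarily $\mu\ne0$. Set $\kappa_i=\lambda_ke^{\xi(V_k)/6}$ for $i\in V_k$, and $F(\omega')=\ell(\xi*\omega')+\sum_i\kappa_i\mu_i'$. Since $2(e^{s/6}-1)\le s/2$ for $0\le s\le3$, for $\omega'\in\cS$ and $|\sigma|\le3$ we have
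\[
0\le J(\xi+\sigma,\omega')-J(\xi,\omega)\le F(\sigma*\omega')-F(\omega)-\tfrac12\sum_i\kappa_i\sigma_i .
\]
Thus $\omega$ is locked, a contradiction.
\end{proof}

To apply this to $X$, fix a locally finite partition of $X$ into relatively compact Borel sets $X_k$ with $\rho_1(X_k)\le1$. In the translation invariant case take congruent cubes, or single sites. A {\sl discretization of level $n$} is a finite partition $V$ of $X_1\cup\dots\cup X_n$ into Borel cells of diameter at most $1/n$, each contained in one $X_k$. The cells in $X_k$ form the block $V_k$. The {\sl discretized pair} is $\mu^0_i=\rho_1(i)$, $\varrho^0_{ij}=\rho_2(i\times j)$.

\begin{lemma}\label{limit}
Let $\rho_2=G\rho_1\otimes\rho_1$ be locally finite. Suppose that for each $n$ there is a discretization of level $n$ whose pair is realized subject to (\ref{mom}). Then $(\rho_1,G)$ is realizable. In the translation invariant case the realizing process can be chosen translation invariant.
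\end{lemma}

The proof is in appendix~\ref{applimit}.

\section{Realizability for small density}\label{small}

\begin{theorem}\label{invariant}
Let $g\ge0$ be an even function on $\RR^d$, or on $\ZZ^d$ with $g(0)=0$, and suppose that $C(g)<\infty$. Then $(\rho,g)$ is realized by a translation invariant point process whenever
\begin{equation}
0\le\rho\,C(g)\le1/2 .
\end{equation}
\end{theorem}

We prove this together with the following general form.

\begin{theorem}\label{general}
The pair $(\rho_1,G)$ is realizable whenever
\begin{equation}\label{half}
\sup_{x\in X}\int_X|G(x,y)-1|\,\rho_1(dy)\le\frac12 .
\end{equation}
The statement is false if $1/2$ is replaced by any larger number.
\end{theorem}

\begin{remark}
(a) Theorem~\ref{invariant} enlarges the range (\ref{old}) by the factor $eb/2$, and that of \cite{F} by $e^{2B+1}/2$. It also covers functions to which neither result applies at any density, such as a continuous $g$ on $\RR^d$ with $g(0)>1$.

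(b) The earlier results identify all the correlation functions of their process, and ours does not. We make no claim about the Kirkwood closure. The Lee--Yang bound of \cite[Theorem 5.1]{KLS}, for lattice systems with $G\ge1$ off the diagonal, can be better than (\ref{half}) in that special case.
\end{remark}

\begin{proof}[Proof of optimality]
Let $X=\{1,2\}$, with $\rho_1(1)=l>1/2$, $\rho_1(2)=\epsilon>0$, $G(1,2)=2$ and $G(1,1)=G(2,2)=0$. The integral in (\ref{half}) equals $l+\epsilon$ at both sites, and this can be arbitrarily close to $1/2$. In a realization both sites would be occupied with probability $2l\epsilon$. That exceeds the probability $\epsilon$ that site $2$ is occupied.
\end{proof}

\begin{proposition}\label{key}
Let $\cS$ consist of the pairs with $0\le\mu\le\mu^0$, $\varrho\ge0$ and
\begin{equation}\label{family}
\sum_j|\varrho_{ij}-\mu_i\mu_j|\le\mu_i/2\quad\text{for all }i .
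\end{equation}
Then no $\omega\in\cS$ with $\mu\ne0$ is locked.
\end{proposition}

The proof is in appendix~\ref{appkey}. Its basic operation is a {\sl birth} at $x$: each particle $z$ is deleted with probability $(1-G(x,z))_+$, and a particle is then added at $x$. This is the elementary step behind Mat\'ern's second hard core process \cite{M}. Formally applied, births lead from $\cS$ to mixtures of pairs $\sigma*\omega'$ with $\omega'\in\cS$. If $\omega$ were locked, the first inequality in (\ref{locked}) would give Lagrange multipliers for the constraints (\ref{family}). These bound the coefficients of $F$, and a maximum principle then shows that some sequence of at most three births fails to increase $F$.

\begin{proof}[Proof of Theorems \ref{invariant} and \ref{general}]
By (\ref{half}), $\rho_2$ is locally finite and the atoms of $\rho_1$ have mass at most $1/2$. Hence every point has a neighborhood of mass at most $1$, and a partition $(X_k)$ as in section~\ref{criterion} exists. Integrating (\ref{half}) over a cell shows that each discretized pair satisfies (\ref{family}). The set $\cS$ of Proposition~\ref{key} is compact, so Lemmas~\ref{crit} and \ref{limit} apply.
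\end{proof}

\section{The step function in high dimension}\label{step}

\begin{theorem}\label{highd}
For all sufficiently large $d$, the step function on $\RR^d$ is realized by a translation invariant point process whenever $\rho C(g)\le1-0.98^d$. Hence $1-0.98^d\le c_d\le1$.
\end{theorem}

We use Lemma~\ref{crit} with a different family. Removing mass from $\mu$ will now be allowed to create new negative correlations, up to a barrier given by a resolvent. The barrier has the form of a conditional covariance in linear prediction.

In matrix products we treat $\mu$ and $\mu^0$ as diagonal matrices, and inequalities are entrywise. Let $0<c<\theta<1$ with $\theta\ge1/3$. Let $Q\ge0$ be a symmetric matrix with
\begin{equation}\label{Q1}
\sum_jQ_{ij}\mu^0_j\le c\quad\text{for all }i,
\end{equation}
and for $0\le\mu\le\mu^0$ define the symmetric matrix
\[
R_\mu=\sum_{n\ge0}Q\bigl[\theta^{-1}(\mu^0-\mu)Q\bigr]^n .
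\]

\begin{proposition}\label{barrier}
Suppose that $\cN\subset V\times V$ is symmetric, and that
\begin{equation}\label{Q2}
Q\ge(1-c)^{-1}\ \text{ on }\cN,\qquad R_0\mu^0R_0\le(1-\theta)/2\ \text{ off }\cN .
\end{equation}
Let $\cS$ be the compact set of pairs $\bigl(\mu,\,(1-A_{ij})\mu_i\mu_j\bigr)$, where $0\le\mu\le\mu^0$ and $A$ is symmetric, $0\le A\le\min(1,R_\mu)$, and $A=1$ on $\cN$. Then no $\omega\in\cS$ with $\mu\ne0$ is locked.
\end{proposition}

\begin{proof}
Fix $\omega\in\cS$ with $\mu\ne0$, and put $G=1-A$ and $a_x=\sum_yA_{xy}\mu_y$. The vector $\bigl(\sum_y(R_\mu)_{xy}\mu_y\bigr)_x$ is the limit of the iteration
\[
f_x\mapsto\sum_yQ_{xy}\bigl[\mu_y+\theta^{-1}(\mu^0_y-\mu_y)f_y\bigr]
\]
started from $0$. This iteration preserves the bound $f\le c$, so $a\le c$. Define
\[
n_x(z,z')=1-a_x+\sum_y\mu_yA_{xy}G_{yz}G_{yz'},\qquad
k_x(z,z')=\frac{A_{xz}A_{xz'}}{n_x(z,z')} .
\]
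We have $n_x\ge1-c$ and $n_x(z,z')\ge1-(A\mu A)_{xz}-(A\mu A)_{xz'}$. If neither $(x,z)$ nor $(x,z')$ is in $\cN$, the second bound and (\ref{Q2}) give $n_x(z,z')\ge\theta$. If $(x,z)\in\cN$, the first gives $A_{xz}/n_x\le Q_{xz}$, and likewise for $z'$. In all cases
\begin{equation}\label{kbound}
k_x(z,z')\le\theta^{-1}(R_\mu)_{xz}(R_\mu)_{xz'} .
\end{equation}

For $s:V\to[0,1]$ let $\omega^s$ be the pair with
\[
\mu^s=(1-s)\mu,\qquad 1-A^s_{zz'}=G_{zz'}\Bigl(1-\sum_xs_x\mu_xk_x(z,z')\Bigr).
\]
We claim that $\omega^s\in\cS$. On $\cN$ we have $G=0$. Off $\cN$ the last sum is at most $(1-\theta)/(2\theta)\le1$, by (\ref{Q2}) and (\ref{kbound}). So $0\le A^s\le1$, with $A^s=1$ on $\cN$. Moreover, by (\ref{kbound}) and the resolvent identity,
\[
A^s\le R_\mu+\theta^{-1}R_\mu(\mu-\mu^s)R_\mu\le R_{\mu^s},
\]
which proves the claim.

Write $A_y$ for the $y$th row of $A$. The proposition follows from the identity
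\begin{equation}\label{balance}
\frac d{dt}\,\omega^{t(1-a)}\Big|_{t=0}+\sum_y\mu_y\bigl(y*\omega^{A_y}-\omega\bigr)=0 ,
\end{equation}
since under (\ref{locked}) the linear part of $F$ would be nonnegative on the first term and positive on the second. To check (\ref{balance}), note that its first component at $z$ is $\mu_z[-(1-a_z)+1-a_z]=0$. Its second component at $(z,z')$ is $\mu_z\mu_{z'}G_{zz'}$ times
\begin{multline*}
-(2-a_z-a_{z'})-\sum_x\mu_x(1-a_x)k_x(z,z')\\
+2-a_z-a_{z'}+(A\mu A)_{zz'}-\sum_{x,y}\mu_x\mu_yA_{xy}G_{yz}G_{yz'}k_x(z,z') .
\end{multline*}
This equals $(A\mu A)_{zz'}-\sum_x\mu_xn_x(z,z')k_x(z,z')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{highd}]
Put $\delta=0.98^d/3$, $c=1-2\delta$, $\theta=1-\delta$ and $r=4/5$. By thinning we may assume that $\rho C(g)=1-3\delta$. Take as cells the cubes of a grid of side $h$. Let $\cN$ be the set of pairs of cells whose centers are within distance $r$. Let $Q=Q'+(2\delta)^{-1}1_{\cN}$, where $Q'$ is the indicator that the centers are within distance $1+h\sqrt d$. For small $h$, the averages of $1-g$ over pairs of cells lie between $0$ and $Q'$ and equal $1$ on $\cN$. So the discretized pair belongs to the family of Proposition~\ref{barrier}. It remains to verify (\ref{Q1}) and (\ref{Q2}) for large $d$ and then small $h$.

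As $h\to0$, sums over cells are bounded by the corresponding integrals, up to errors which vanish uniformly. Thus $\sum_j1_\cN(i,j)\mu^0_j\le r^d$ for small $h$, and (\ref{Q1}) holds because $r^d=o(\delta^2)$. The first condition in (\ref{Q2}) holds by construction.

Two unit balls whose centers are at least $r$ apart intersect inside a ball of radius $\sqrt{1-r^2/4}<0.92$. Write $Q^{(n)}=Q(\mu^0Q)^{n-1}$. Since $Q\le1/\delta$, we obtain
\[
Q^{(2)}\le0.92^d+r^d/\delta^2\ \text{ off }\cN,\qquad Q^{(2)}\le1/\delta\ \text{ everywhere}.
\]
Splitting the sum in $Q^{(3)}=Q\mu^0Q^{(2)}$ accordingly gives $Q^{(3)}\le\epsilon:=0.92^d+2r^d/\delta^2$ everywhere. Hence $Q^{(n)}\le\epsilon c^{n-3}$ off $\cN$ for all $n\ge2$, and there
\[
R_0\mu^0R_0=\sum_{n\ge2}(n-1)\theta^{2-n}Q^{(n)}\le\frac{\epsilon}{c\,(1-c/\theta)^2}\le\frac\epsilon{c\,\delta^2}.
\]
Since $0.92<0.98^3$ and $r<0.98^5$, we have $\epsilon=o(\delta^3)$, and the right side is at most $\delta/2$ for large $d$. Now apply Proposition~\ref{barrier} and Lemmas~\ref{crit} and \ref{limit}.
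\end{proof}

\section{The thinning approach}\label{thin}

When $g\le1$ there is an explicit process, and it does better than Theorem~\ref{invariant}. It is a Mat\'ern thinning with a distance dependent deletion probability. Such models, and formulas for their correlations, are studied in \cite{TBB}. We choose the deletion probability so as to obtain $g$ exactly. In this section $*$ denotes convolution.

\begin{proposition}\label{matern}
Let $g$ be an even function on $\RR^d$ with $0\le g\le1$ and $0<C(g)<\infty$. Put $A=1-g$ and $\tau=C(g)^{-2}\int A\,(A*A)\in[0,1]$. Then $(\rho,g)$ is realizable whenever
\[
\rho\,C(g)\le\bigl(1+\sqrt{1-\tau}\,\bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
Let $c=\rho C(g)$, so that $c\le1$ and $2c-\tau c^2\le1$. Define $k_1=A$ and $k_{n+1}=A+\frac12\rho\,g\,(k_n*k_n)$. If $A\le k_n\le1$ and $\rho\int k_n\le1$, then $A\le k_{n+1}\le A+g/2\le1$ and $\rho\int k_{n+1}\le c+\frac12-\frac12\tau c^2\le1$. So $k_n$ increases to an even function $k\le1$ with $u:=\rho\int k\le1$ and
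\begin{equation}\label{fix}
1-k=g\,\bigl(1-\tfrac12\rho\,k*k\bigr).
\end{equation}

Take a Poisson process of intensity $\rho$ on $\RR^d\times(0,\infty)$. Each point $(x,s)$, whether or not it is itself deleted, deletes each point $(y,t)$ with $t>s$ with probability $k(x-y)$. In addition, $(y,t)$ is deleted with probability $1-e^{-(1-u)t}$. All these choices are independent. A point $(y,t)$ then survives with probability $e^{-t}$, so the survivors project to a process of density $\rho$ on $\RR^d$. Two points $(x,s)$ and $(y,t)$ with $s<t$ both survive with probability
\[
(1-k(x-y))\exp\{-s-t+s\rho\,(k*k)(x-y)\}.
\]
Integrating over $s$ and $t$ in both orders gives the pair correlation function $2(1-k)/(2-\rho\,k*k)$, which equals $g$ by (\ref{fix}).
\end{proof}

For the step function, $\tau$ is the probability that two independent uniform points of the unit ball are within distance $1$. It equals $1-3\sqrt3/(4\pi)$ for $d=2$ and $15/32$ for $d=3$. Hence $c_2\ge0.608$ and $c_3\ge0.578$. For $d=1$ we get $2/3$, which is weaker than the bound of \cite{CKLS}.

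\section{Concluding remarks}\label{conclude}

Theorem~\ref{general} determines the best constant in the general problem. The following questions remain open.

1) What is the best constant in Theorem~\ref{invariant}? It lies between $1/2$ and $c_1\le1$. Our example for optimality uses two sites of very different densities, and so gives no information in the translation invariant case.

2) Is $c_d=1$ for large $d$, as predicted in \cite{TS1}? A realization at that density would be hyperuniform. Proposition~\ref{barrier} requires $c<1$ and does not reach this endpoint.

3) Can the processes of Theorems~\ref{invariant} and \ref{highd} be chosen mixing, or Gibbsian? Our proofs do not show this.

\appendix

\section{Proof of Proposition \ref{key}}\label{appkey}

Suppose that $\omega=(\mu,\varrho)\in\cS$, with $\mu\ne0$, is locked by $F$, and normalize so that $F(\omega)=0$. We work on the support of $\mu$.

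\medskip\noindent{\bf Notation.}
Integrals are sums with weight $\mu$, and a kernel $K$ acts by $Kf(x)=\int K(x,\cdot)f$. For a function $f$ we write $f_x=f(x)$. For a kernel $K$ we write $K_x$ for the function $K(x,\cdot)$. A product of two kernels is always pointwise. Let $\delta_x$ be the function with $\int\delta_xf=f_x$, and put
\[
(f\oplus f)(x,y)=f_x+f_y,\qquad f\odot f'=f\otimes f'+f'\otimes f .
\]
We describe pairs by their densities with respect to $\mu$ and $\mu\otimes\mu$, so that $\omega$ has densities $(1,G)$. Write $G=1+H-A$, where $H=(G-1)_+$ and $A=(1-G)_+$, and set
\[
\gamma_x=1-A_x,\qquad a=A1,\qquad p=\tfrac12-a .
\]
Condition (\ref{family}) says that $H1\le p$. In particular $0\le a,p\le1/2$. The operator $(1-A)^{-1}=\sum_{n\ge0} A^n$ is symmetric and positivity preserving, and $(1-A)^{-1}1\le2$.

\medskip\noindent{\bf Step 1: multipliers.}
On a pair with densities $(f,f^{(2)})$, the function $F$ equals a constant plus $\int\phi f+\frac12\iint\beta f^{(2)}$, with $\beta$ symmetric. The pair with densities $(s,(1+H'-A')\,s\otimes s)$ lies in $\cS$ if $H'$ and $A'$ are symmetric and
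\[
0\le s\le1,\qquad H'\ge0,\qquad0\le A'\le1,\qquad(H'+A')s\le\tfrac12 .
\]
By (\ref{locked}), $F$ is minimized under these constraints at $(s,H',A')=(1,H,A)$. Only the last constraints are nonlinear, and decreasing $s$ uniformly strictly relaxes those among them which are active. Hence $F$ has nonnegative derivative in every direction allowed by the linearized constraints. Farkas' lemma gives multipliers $w\ge0$ for the last constraints, and variation of $H'$, $A'$ and $s$ yields
\begin{gather}
\beta=-(w\oplus w)\ \text{ where }H>0,\qquad|\beta|\le w\oplus w\ \text{ where }A<1,\label{K1}\\
W:=-\phi-(\beta G)1\ \ge\ v+Hw,\qquad\text{where }v:=Aw .\label{K2}
\end{gather}
Put $K=H\,(w\oplus w)$ and $\zeta=av+K1$. Then $\beta G=\beta(1-A)-K$, so
\begin{equation}\label{bG}
-(w\oplus w)-K\le\beta G\le w\oplus w,\qquad\zeta\le av+pw+Hw .
\end{equation}

\medskip\noindent{\bf Step 2: births.}
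Define the affine map $T_x(\mu',\varrho')=x*\bigl(\gamma_x\mu',(\gamma_x\otimes\gamma_x)\varrho'\bigr)$. If $\omega'\in\cS$, then $T_x(\sigma*\omega')$ is a convex combination of pairs $(x+\sigma')*\omega''$ with $\sigma'\le\sigma$ and $\omega''\in\cS$. Indeed, $\sigma$ is thinned independently, and thinning preserves (\ref{family}). So by (\ref{locked}),
\begin{equation}\label{pos}
F(T_x\omega)>0,\qquad F(T_yT_x\omega)>0,\qquad F(T_yT_zT_x\omega)>0
\end{equation}
for all $x,y,z$.

Let $[m,E]$ denote the increment with densities $(m,\,G(m\oplus m)+E)$. Direct computation gives
\begin{align}
F(\omega+[m,E])&=-\int Wm+\tfrac12\iint\beta E,\label{F1}\\
T_x\omega&=\omega+[\delta_x-A_x,\,E_x],\qquad E_x=G\,(A_x\otimes A_x)-\delta_x\odot H_x,\label{T1}\\
T_y(\omega+[m,E])&=T_y\omega+\bigl[\gamma_ym,\ (\gamma_y\otimes\gamma_y)E+\delta_y\odot\gamma_ym-G\,(\gamma_ym\odot A_y)\bigr].\label{T2}
\end{align}
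Consequently
\begin{equation}\label{F2}
F\bigl(T_y(\omega+[m,E])\bigr)=F(T_y\omega)-\int\psi_ym+\tfrac12\iint\beta\,(\gamma_y\otimes\gamma_y)E,
\end{equation}
where the function $\psi_y$ is defined by
\[
\psi_y(x)=\gamma_y(x)\Bigl\{W_x-\beta(x,y)+\int\beta_xG_xA_y\Bigr\}.
\]
By (\ref{bG}), for any function $0\le\gamma\le1$,
\begin{gather}
\tfrac12\iint\beta\,(\gamma\otimes\gamma)E_x\le a_xv_x+K\gamma(x),\label{Ebound}\\
\psi_y(x)\ge\gamma_y(x)\bigl\{W_x-\beta(x,y)-a_yw_x-v_y-KA_y(x)\bigr\}.\label{psilow}
\end{gather}

For $M\ge\max W$ put
\[
D=pw+aM-(1-a)v,\qquad L=w+v+2aM .
\]
Then $D\le L/2$. By (\ref{F1}), (\ref{T1}) and (\ref{Ebound}),
\begin{equation}\label{one}
0<F(T_x\omega)\le\zeta_x-W_x+AW(x)\le D_x .
\end{equation}
Call $M\ge\max W$ {\sl admissible} if
\begin{equation}\label{adm}
\psi_y\le D_y+\tfrac12L_y+M\quad\text{for every $y$ with }w_y>2M .
\end{equation}
The admissible numbers form a closed set containing all large $M$. Let $M$ be the least of them. If $M=0$, then $W=v=Hw=0$, so $K=0$ by the symmetry of $H$, and (\ref{one}) fails. We may therefore rescale $F$ and $w$ so that $M=1$. In particular $v\le W\le1$. We will show that a smaller number is admissible.

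\medskip\noindent{\bf Step 3: two births.}
From $F(T_yT_x\omega)>0$, (\ref{F2}) and (\ref{Ebound}) we obtain
\begin{equation}\label{two}
\psi_y(x)\le D_y+A\psi_y(x)+a_xv_x+K\gamma_y(x).
\end{equation}
If $H(x,y)>0$, then $\gamma_y(x)=1$ and $-\beta(x,y)=w_x+w_y$. Combine (\ref{two}) with (\ref{psilow}), using $K\gamma_y+KA_y=K1$ and $\zeta-W\le pw-(1-a)v$. This gives
\begin{equation}\label{edge}
(1-a_y)w_x+w_y-v_y\le D_y+p_xw_x-(1-a_x)v_x+A\psi_y(x)\qquad\text{if }H(x,y)>0 .
\end{equation}
Next let $U=W+pw+2a$. Then $AU\le2a+v/2$, and hence $\zeta+AU\le U$. Together with (\ref{two}), this implies that for every $y$
\begin{equation}\label{crude}
(1-A)^{-1}\zeta\le U,\qquad\psi_y\le2D_y+U .
\end{equation}

We claim that whenever $H(z,x)>0$, at least one of the following holds:
\begin{itemize}
\item[(I)] $p_z(w_z+w_x)+a_zv_z\le1-a_z$;
\item[(II)] $w_x\le2$ and $p_z\bigl(1+v_z+(1+a_z)w_x\bigr)+a_zv_z\le1-a_z$.
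\end{itemize}
In proving this we drop the subscript $z$ from $a$, $p$, $v$ and $D$. Note that $p>0$.

{\sl Case $w_x>2$.} Apply (\ref{edge}) with $(z,x)$ in place of $(x,y)$. By (\ref{adm}), $A\psi_x(z)\le a(D_x+L_x/2+1)$. Inserting the definitions of $D_x$ and $L_x$, and writing $\alpha=(1+a)a_x$, we find
\[
(p+\alpha)w_x+(1-a_x-p)w_z+(1-a)v\le a+\alpha+aa_x+(\alpha-a/2)v_x .
\]
The right side is at most $a+2\alpha$, as one checks at $v_x=0$ and $v_x=1$. Since $w_x>2$ and $1-a_x-p\ge a$, it follows that
\[
pw_x+aw_z+(1-a)v\le a .
\]
Thus $a>0$ and $w_z\le1$. The left side of (I) is then at most $p+a=1/2$, so (I) holds.

{\sl Case $w_x\le2$.} Apply (\ref{edge}) with $y=z$. By (\ref{crude}), $A\psi_z(x)\le D+2a_x+v_x/2$. Since $p_xw_x+2a_x\le1$, we get
\[
(1-a)w_x+w_z-v\le2D+1 .
\]
Multiply by $2p$, substitute $pw_z=D-a+(1-a)v$, and put $\epsilon=1-v-pw_x$. The result is
\begin{equation}\label{eps}
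4aD\le\epsilon-2p^2w_x .
\end{equation}
In particular $\epsilon\ge0$. Now (I) is equivalent to $D\le\epsilon$, and the second inequality of (II) is equivalent to $\epsilon\ge p(1+2a)w_x$. If (I) fails, then (\ref{eps}) gives $(1-4a)\epsilon\ge2p^2w_x$. Multiplying by $1+2a$ and using $(1+2a)(1-4a)\le2p$, we obtain (II). This proves the claim.

\medskip\noindent{\bf Step 4: three births.}
Fix $z$. Let $t(x)=H(z,x)$ if (I) fails at $x$, and $t(x)=0$ otherwise. Then $w\le2$ on the support of $t$. Since $\int H_z\le p_z$ and $a_zv_z\le1-a_z$, the claim implies
\begin{equation}\label{Gamma}
\Gamma:=a_zv_z+\int(H_z-t)(w_z+w)+\int t\,\bigl(1+v_z+(1+a_z)w\bigr)\le1-a_z .
\end{equation}
Let $\nu=(1-A)^{-1}t$. Then $\nu\ge t$ and $\int\nu\le2\int t\le1$. Hence
\[
\omega':=\omega+\sum_x\mu_x\nu_x(T_x\omega-\omega)=\omega+\Bigl[t,\ \sum_x\mu_x\nu_xE_x\Bigr]
\]
is a convex combination of $\omega$ and the $T_x\omega$. By (\ref{pos}), $F(T_z\omega')>0$ and $F(T_yT_z\omega')>0$ for all $y$. Since $\gamma_zt=t$, formula (\ref{T2}) gives $T_z\omega'=\omega+[\delta_z-A_z+t,\,E]$, with
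\[
E=G\,(A_z\otimes A_z)-\delta_z\odot(H_z-t)+(\gamma_z\otimes\gamma_z)\sum_x\mu_x\nu_xE_x-G\,(t\odot A_z).
\]
For $0\le\gamma\le1$, we bound the four terms by (\ref{K1}), (\ref{bG}) and (\ref{Ebound}):
\begin{align*}
\tfrac12\iint\beta\,(\gamma\otimes\gamma)E\le{}&a_zv_z+\int(H_z-t)(w_z+w)\\
&+\int\nu\,\bigl(av+K(\gamma\gamma_z)\bigr)+\int t\,\bigl(a_zw+v_z+K(\gamma A_z)\bigr).
\end{align*}
Because $\nu\ge t$ and $\gamma_z+A_z=1$, the two terms containing $K$ add up to at most $\int\nu K1-\int tK(1-\gamma)$. Also, by (\ref{crude}) and $w\le2$ on the support of $t$,
\[
\int\nu\zeta=\int t\,(1-A)^{-1}\zeta\le\int tU\le\int t\,(W+1).
\]
Therefore
\begin{equation}\label{Efinal}
\tfrac12\iint\beta\,(\gamma\otimes\gamma)E\le\Gamma+\int t\,\bigl(W-w-K(1-\gamma)\bigr).
\end{equation}

First take $\gamma=1$. From $F(T_z\omega')>0$, (\ref{F1}) and (\ref{Gamma}) we get $W_z-AW(z)<1-a_z$. As $z$ is arbitrary, applying $(1-A)^{-1}$ gives
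\begin{equation}\label{strict1}
W<1 .
\end{equation}

Now let $w_y\ge1$ and take $\gamma=\gamma_y$. For $x$ in the support of $t$, (\ref{psilow}) and (\ref{K1}) give
\[
\psi_y(x)\ge\gamma_y(x)\bigl\{W_x-w_x-L_y-KA_y(x)\bigr\}\ge W_x-w_x-L_y-KA_y(x).
\]
The second inequality holds because $L_y\ge1\ge W_x$, so the expression in braces is nonpositive. From $F(T_yT_z\omega')>0$, (\ref{F2}) and (\ref{Efinal}) we then obtain
\[
\psi_y(z)-A\psi_y(z)<D_y+p_zL_y+\Gamma\le(1-a_z)\bigl(D_y+\tfrac12L_y+1\bigr),
\]
where the last step uses (\ref{Gamma}) and $D_y\le L_y/2$. Again $z$ is arbitrary, so
\begin{equation}\label{strict2}
\psi_y<D_y+\tfrac12L_y+1\quad\text{for every $y$ with }w_y\ge1 .
\end{equation}
The set $V$ is finite, and $D$ and $L$ depend continuously on $M$. So (\ref{strict1}) and (\ref{strict2}) show that every $M$ slightly smaller than $1$ is admissible. This contradicts the minimality of $M=1$ and completes the proof.\qed

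\section{Proof of Lemma \ref{limit}}\label{applimit}

Choose a point in each cell of the discretization of level $n$, and place the particles of that cell there. This gives a point process $\eta_n$ on $X$. Let $\varphi$ and $\varphi'$ be continuous functions with compact support. Their supports meet only finitely many $X_k$, so by uniform continuity
\begin{equation}\label{conv}
\langle\eta_n(\varphi)\rangle\to\int\varphi\,d\rho_1,\qquad
\langle\eta_n(\varphi)\eta_n(\varphi')\rangle\to\iint\varphi\otimes\varphi'\,d\rho_2+\int\varphi\varphi'\,d\rho_1 .
\end{equation}
By (\ref{mom}), $\langle|\eta_n(\varphi)|^3\rangle$ is bounded in $n$. The laws of the $\eta_n$ are therefore tight for the vague topology, and the random variables in (\ref{conv}) are uniformly integrable. Any subsequential limit $\eta$ is a point process with correlations $\rho_1$ and $\rho_2$. It is simple, as noted in section~\ref{intro}.

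In the translation invariant case, the number of $X_k$ meeting a translate of the support of $\varphi$ is bounded. The third moment bound is thus uniform over translates of $\varphi$, and it passes to $\eta$ by Fatou's lemma. Average the law of $\eta$ over the translations in a box. The averages have the same correlations and obey the same bound. As the box grows, any subsequential limit is translation invariant, and by uniform integrability it still has these correlations.\qed

\end{document}
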